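# The base rings over which flatness is a fibrewise condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai, Nguyen and dos Santos proved two fibre criteria for the flatness of an arbitrary module over an algebra with a noetherian base ring. We determine exactly the commutative base rings over which each criterion holds. The first holds over $R$ if and only if every sequence $a_1,a_2,\dots$ in $R$ satisfies $a_1\cdots a_n\in(a_1^2,\,a_1a_2^2,\dots,\,a_1\cdots a_{n-1}a_n^2)$ for some $n$. The second holds if and only if $R$ has the ascending chain condition on primes and every nonzero $R$-module has a quotient with prime annihilator. We also weaken the hypotheses of both criteria, which improves them even over noetherian rings.

## 1. Introduction

Throughout, $R$ is a commutative ring. An $R$-algebra is a ring $A$ with a homomorphism from $R$ to its centre. The letter $M$ denotes a left $A$-module, and modules in the first argument of $\operatorname{Tor}^A$ are right modules. For a prime $\mathfrak p$ of $R$ with residue field $k(\mathfrak p)$, and an $R$-module $X$, put

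$$X(\mathfrak p)=X\otimes_Rk(\mathfrak p),\qquad A\langle\mathfrak p\rangle=\operatorname{im}\big(A\to A(\mathfrak p)\big).$$

Thus $A\langle\mathfrak p\rangle$ is $A/\mathfrak pA$ modulo its $R/\mathfrak p$-torsion. We say that $M$ has *flat fibres* if $M(\mathfrak p)$ is flat over $A(\mathfrak p)$ for every $\mathfrak p$.

### Previously known results

Grothendieck's fibre criterion [EGA, 11.3.10] requires finiteness conditions on the algebra and the module. The following two statements about $R$ require none.

**Criterion I.** If $A$ is a commutative flat $R$-algebra and $M$ is an $R$-flat $A$-module with flat fibres, then $M$ is flat over $A$.

**Criterion II.** If $A$ is a commutative $R$-algebra, $M$ has flat fibres, and
$$\operatorname{Tor}_1^A(A/\mathfrak pA,M)=\operatorname{Tor}_1^A(A\langle\mathfrak p\rangle,M)=0\quad\text{for all }\mathfrak p,$$
then $M$ is flat over $A$.

Hai, Nguyen and dos Santos proved both criteria for noetherian $R$ [HNS, Theorems 1.1 and 1.2]. Criterion I for noetherian $R$ is also due to Barthel, Benson, Iyengar, Krause and Pevtsova [BBIKP, Lemma 3.1]. An earlier version over Dedekind rings is in [DHH]. To my knowledge, these are the best results in the literature on either criterion.

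On a related problem, Balchin, Gómez and Stevenson [BGS] recently proved that the residue fields generate the derived category of any commutative ring with Gabriel dimension. Example 6.3 shows that Criterion I holds beyond the rings whose residue fields generate, even locally.

### New results

Consider the following conditions on $R$.

- **(Seq)** For every sequence $a_1,a_2,\dots$ in $R$ there is $n\ge1$ with
$$a_1\cdots a_n\in(a_1^2,\ a_1a_2^2,\ \dots,\ a_1\cdots a_{n-1}a_n^2).$$
- **(ACC)** Every ascending chain of prime ideals is stationary.
- **(Nil)** For every ideal $I$ and every sequence $b_1,b_2,\dots$ in $\sqrt I$, some product $b_1\cdots b_n$ lies in $I$. In other words, every quotient of $R$ has T-nilpotent nilradical.
- **(Att)** Every nonzero $R$-module has a quotient whose annihilator is prime.

**Theorem A.** *For any commutative ring $R$, the following are equivalent.*

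1. *Criterion I holds over $R$.*
2. *$R$ satisfies* (Seq).
3. *$R$ satisfies* (ACC) *and* (Nil).
4. *For every $R$-algebra $A$, not necessarily flat or commutative, an $A$-module $M$ is flat provided it has flat fibres and*
$$\operatorname{Tor}_i^A(A(\mathfrak p),M)=0\quad\text{for all }\mathfrak p\text{ and all integers }1\le i\le\operatorname{ht}\mathfrak p+1.$$

**Theorem B.** *For any commutative ring $R$, the following are equivalent.*

1. *Criterion II holds over $R$.*
2. *$R$ satisfies* (ACC) *and* (Att).
3. *For every $R$-algebra $A$, not necessarily commutative, an $A$-module $M$ is flat provided it has flat fibres and $\operatorname{Tor}_1^A(A\langle\mathfrak p\rangle,M)=0$ for all $\mathfrak p$.*

In both theorems of [HNS], the noetherian hypothesis is thus replaced by a necessary and sufficient one. Theorem B also shows that the hypothesis $\operatorname{Tor}_1^A(A/\mathfrak pA,M)=0$ in [HNS, Theorem 1.2] can be deleted.

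Section 6 contains the following complements.

- Criterion I holds over every commutative ring with noetherian or absolutely flat fibres over a noetherian ring.
- Criterion II holds over strictly fewer rings than Criterion I.
- The bound $\operatorname{ht}\mathfrak p+1$ is sharp.
- The criterion of [HNS] for faithful flatness of pure Hopf subalgebras extends to all rings satisfying (Seq).

The sufficiency proofs use three known tools: Bass's treatment of T-nilpotence [Ba], the boundary ideals of Coquand, Lombardi and Roy [CLR], and Olivier's universal absolutely flat ring [Ol], which is also used in [BGS]. Condition (Seq) resembles the identities that characterize Krull dimension in [CLR]. Step 1 of the proof of Theorem B adapts an argument from [HNS, §4]. Necessity rests on the construction in Section 4, which turns any sequence violating (Seq) into a counterexample to Criterion I.

## 2. The conditions on the base ring

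Let $\mathcal F$ be a set of ideals of $R$. Call a right $A$-module *$\mathcal F$-filtered* if it is the union of a continuous well-ordered chain of submodules $N_\alpha$, with $N_0=0$, such that each $N_{\alpha+1}/N_\alpha$ is killed by a member of $\mathcal F$.

These modules are closed under submodules, quotients, extensions and direct sums, as one sees by intersecting, projecting or concatenating chains. Hence they are closed under sums and filtered colimits. Transfinite induction gives the following principle.

**(F)** *Suppose a half-exact functor commutes with filtered colimits and vanishes on every module killed by a member of $\mathcal F$. Then it vanishes on all $\mathcal F$-filtered modules.*

This applies to $\operatorname{Tor}_i^A(-,M)$ for every $i\geq0$.

**Lemma 2.1** (after Bass). *Assume* (Nil). *Every $A$-module killed by an ideal $I\subseteq R$ is $\{\sqrt I\}$-filtered.*

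*Proof.* Let $N\ne0$ be killed by $I$. The elements killed by $\sqrt I$ form a submodule. If it were zero, then starting from $y\ne0$ we could choose $b_1,b_2,\ldots\in\sqrt I$ with $b_1\cdots b_ny\neq0$ for all $n$, contrary to (Nil). So it is nonzero. Pass to the quotient and iterate transfinitely. ∎

For an ideal $I$ and $a\in R$, put
$$\partial_aI=(I:a)+aR.$$

**Lemma 2.2.** *Let $a_1,a_2,\ldots\in R$. Put $I_0=\sqrt0$ and $I_n=\sqrt{\partial_{a_n}I_{n-1}}$.*

(a) *Every prime containing $I_n$ has height at least $n$.*

(b) *If $R$ satisfies* (ACC), *then $I_n=R$ for some $n$.*

*Proof.* Let $I$ be a radical ideal and $\mathfrak p\supseteq\partial_aI$ a prime. The multiplicative set $\{sa^m:s\notin\mathfrak p,\ m\ge0\}$ misses $I$. Indeed, $sa^m\in I$ implies $sa\in I$, and so $s\in(I:a)\subseteq\mathfrak p$. Hence there is a prime $\mathfrak p'$ with $I\subseteq\mathfrak p'\subseteq\mathfrak p$ and $a\in\mathfrak p\setminus\mathfrak p'$.

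By induction, every prime containing $I_n$ is the last term of a chain $\mathfrak p_0,\dots,\mathfrak p_n$ with
$$\mathfrak p_{j-1}\subseteq\mathfrak p_j,\qquad a_j\in\mathfrak p_j\setminus\mathfrak p_{j-1}\tag{2.1}$$
for $1\le j\le n$. This proves (a).

The set $\operatorname{Spec}R$ is closed in the compact product space $\{0,1\}^R$. For each $j$, condition (2.1) is closed in the resulting compact space $(\operatorname{Spec}R)^{\mathbb N}$. If all $I_n$ are proper, any finitely many of these conditions can be met. By compactness they can all be met, which contradicts (ACC). ∎

The next statement replaces noetherian induction.

**Lemma 2.3.** *Assume* (ACC). *Suppose certain proper ideals are called bad, that $0$ is bad, and that the radical of a bad ideal is bad. Then there is a bad ideal $I$ such that no $\partial_aI$ is bad.*

*Proof.* Otherwise we could choose the $a_n$ in Lemma 2.2 so that every $I_n$ is bad, hence proper. ∎

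Given a sequence $(a_n)$, we write
$$p_n=a_1\cdots a_n,\qquad H_n=(p_1a_1,\dots,p_na_n),\qquad p_0=1,\quad H_0=0.$$
Condition (Seq) says that $p_n\in H_n$ for some $n\geq 1$.

A *string* in an $R$-module is an infinite sequence of nonzero elements $x_0,x_1,\dots$ for which there are $a_n\in R$ with
$$x_n=a_nx_{n-1},\qquad a_nx_n=0\qquad(n\ge1).$$

**Lemma 2.4.** (a) *$R$ satisfies* (Seq) *if and only if no $R$-module contains a string.*

(b) *If the union of a continuous well-ordered chain of modules $N_\alpha$, with $N_0=0$, contains a string, then so does some $N_{\alpha+1}/N_\alpha$.*

*Proof.* (a) For a string we have $H_nx_0=0$ and $p_nx_0\ne0$, so $p_n\notin H_n$. Conversely, suppose $p_n\notin H_n$ for all $n$. If $p_n\in H_m$ with $m\ge n$, then $p_m\in H_m$, which is excluded. So the classes of the $p_n$ in $R/\bigcup_m H_m$ are nonzero, and they form a string.

(b) Let $\alpha_n$ be the least ordinal with $x_n\in N_{\alpha_n}$. These are successor ordinals, and they do not increase with $n$. They are therefore eventually equal to some $\alpha+1$. A tail of the string then gives a string in $N_{\alpha+1}/N_\alpha$. ∎

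**Proposition 2.5.** (Seq) *is equivalent to* (ACC) *together with* (Nil).

*Proof.* Assume (Seq). Suppose $\mathfrak p_0\subsetneq\mathfrak p_1\subsetneq\cdots$ are primes, and choose $a_n\in\mathfrak p_n\setminus\mathfrak p_{n-1}$. There is a relation
$$a_1\cdots a_n=r_1a_1^2+r_2a_1a_2^2+\dots+r_na_1\cdots a_{n-1}a_n^2.$$
Reduce modulo $\mathfrak p_0$ and cancel $a_1$. Then reduce modulo $\mathfrak p_1$, which removes the first term on the right, and cancel $a_2$. Continuing, we reach $1\equiv0\pmod{\mathfrak p_n}$. This contradiction proves (ACC).

Suppose (Nil) fails for $I$ and $(b_n)$. By Zorn's lemma, choose $J\supseteq I$ maximal among ideals containing no product $b_1\cdots b_n$. Every nonzero $y\in R/J$ has a multiple equal to the class of some $b_1\cdots b_n$, and then $b_{n+1}y\ne0$. Since $b_{n+1}$ is nilpotent modulo $J$, there is a largest $m\ge1$ with $b_{n+1}^my\ne0$. The element $a=b_{n+1}^m$ satisfies $ay\ne0$ and $a^2y=0$. Iterating from $y=1$ produces a string, a contradiction.

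Conversely, assume (ACC) and (Nil). Call $I$ bad if some module killed by $I$ contains a string. By Lemmas 2.1 and 2.4(b), the radical of a bad ideal is bad. If $I$ kills a module containing a string $(x_n)$, then $\partial_{a_1}I$ kills $Rx_1$, which contains the string $x_1,x_2,\dots$. So every bad $I$ has a bad $\partial_aI$. By Lemma 2.3, the ideal $0$ is not bad, and (Seq) holds. ∎

## 3. Sufficiency in Theorem A

Define a commutative $R$-algebra
$$\Omega=\bigotimes_{a\in R}\big(R[1/a]\times R/aR\big),$$
the filtered colimit of the finite tensor products over $R$. Call a right $A$-module *$I$-negligible* if it is $\{\partial_aI:a\in R\}$-filtered.

**Lemma 3.1.** (a) *If $\mathfrak P$ is a prime of $\Omega$ lying over $\mathfrak p$, then $\Omega_{\mathfrak P}\cong k(\mathfrak p)$ as $R$-algebras.*

(b) *If a right $A$-module $N$ is killed by $I$, then the kernel and cokernel of $N\to N\otimes_R\Omega$ are $I$-negligible.*

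*Proof.* (a) A local ring has no nontrivial idempotents, so each map $R[1/a]\times R/aR\to\Omega_{\mathfrak P}$ factors through one of the two projections. Thus each $a\in R$ becomes a unit or zero, and $R\to\Omega_{\mathfrak P}$ extends to an embedding of $k(\mathfrak p)$. This subfield contains the image of every tensor factor, hence the image of $\Omega$. It is therefore all of $\Omega_{\mathfrak P}$.

(b) Consider first the map $\delta:N\to N[1/a]\oplus N/aN$. An element of its kernel lies in $aN$ and is killed by a power of $a$. In particular it is killed by $(I:a)$. For $b\in(I:a)$ and $v,w\in N$ we have
$$b\,(w/a^m,\bar v)=\delta(bv),\qquad a^{m+1}(w/a^m,\bar v)=\delta(aw).$$
So both $\ker\delta$ and $\operatorname{coker}\delta$ are killed by $(I:a)$ and are $a$-power torsion. Filtering them by the kernels of the powers of $a$ shows that they are $I$-negligible.

For finitely many tensor factors, the map in question is a composite of maps of this form between modules killed by $I$. Its kernel and cokernel are $I$-negligible by the kernel–cokernel exact sequence. Now pass to the filtered colimit. ∎

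**Proposition 3.2.** *Assume* (ACC) *and* (Nil), *and let $m\ge0$. Suppose that for every $\mathfrak p$ and every right $A(\mathfrak p)$-module $N$,*
$$\operatorname{Tor}^A_{m+1+j}(N,M)=0\quad\text{for all integers }0\le j\le\operatorname{ht}\mathfrak p.$$
*Then $M$ has flat dimension at most $m$ over $A$.*

*Proof.* Put $T_j=\operatorname{Tor}^A_{m+1+j}(-,M)$. Call an ideal $I$ *$n$-bad* if $T_j(N)\ne0$ for some $0\le j\le n$ and some $N$ killed by $I$. Such an ideal is proper. By Lemma 2.1 and (F), its radical is $n$-bad.

Suppose $T_0\neq0$, so that $I_0=\sqrt0$ is $0$-bad. We choose $a_1,a_2,\dots$ so that each ideal $I_n$ of Lemma 2.2 is $n$-bad. This will contradict Lemma 2.2(b).

Suppose $I_n$ has been constructed, and take $N$ killed by $I_n$ and $j\le n$ with $T_j(N)\ne0$. By Lemma 3.1(a), the localizations of the $\Omega$-module $T_j(N\otimes_R\Omega)$ at primes have the form $T_j(N(\mathfrak p))$. If $\mathfrak p\not\supseteq I_n$, then $N(\mathfrak p)=0$. If $\mathfrak p\supseteq I_n$, then $\operatorname{ht}\mathfrak p\ge n\ge j$ by Lemma 2.2(a), and the hypothesis applies. Hence $T_j(N\otimes_R\Omega)=0$.

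Let $K$, $L$ and $C$ be the kernel, image and cokernel of $N\to N\otimes_R\Omega$. The exact sequences
$$T_j(K)\to T_j(N)\to T_j(L),\qquad T_{j+1}(C)\to T_j(L)\to0$$
show that $T_j(K)\ne0$ or $T_{j+1}(C)\ne0$. By Lemma 3.1(b) and (F), some $\partial_aI_n$ is $(n+1)$-bad. Take $a_{n+1}=a$. ∎

**Proof of (3)⇒(4) in Theorem A.** Let $N$ be a right $A(\mathfrak p)$-module. Choose an exact sequence $0\to U\to F\to N\to0$ with $F$ free over $A(\mathfrak p)$. By hypothesis, $\operatorname{Tor}_i^A(F,M)=0$ for $1\le i\le\operatorname{ht}\mathfrak p+1$.

Flatness of $M(\mathfrak p)$ makes $U\otimes_AM\to F\otimes_AM$ injective, so $\operatorname{Tor}_1^A(N,M)=0$. For $2\le i\le\operatorname{ht}\mathfrak p+1$, the group $\operatorname{Tor}_i^A(N,M)$ embeds in $\operatorname{Tor}_{i-1}^A(U,M)$, which vanishes by induction on $i$. Apply Proposition 3.2 with $m=0$. ∎

**Proof of (4)⇒(1).** If $A$ and $M$ are $R$-flat, a free $A$-resolution of $M$ is a flat $R$-resolution. So for every $R$-module $X$,
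$$\operatorname{Tor}_i^A(X\otimes_RA,M)=\operatorname{Tor}_i^R(X,M)=0\qquad(i\ge1).\tag{3.1}$$
Take $X=k(\mathfrak p)$. ∎

## 4. Necessity in Theorem A

By Proposition 2.5 and Section 3, it remains to prove (1)⇒(2). Fix a sequence $(a_n)$ with $p_n\notin H_n$ for all $n$. We construct a counterexample to Criterion I.

The elements of a string need not have finitely generated annihilators. The first step is to build a flat algebra in which principal ideals can play the role of these annihilators.

### The algebra

For a commutative ring $C$ and $r,s\in C$, put
$$C\{r,s\}=C[g,e,f,z]\big/\big(ge-rz,\ gf-sz,\ g^2,\ e^2,\ f^2,\ ef,\ gz,\ ez,\ fz,\ z^2\big).$$
This is a free $C$-module with basis $1,g,e,f,z$. Indeed, the relations define a commutative multiplication on that free module. It is associative because every product of three factors from $g,e,f,z$ is zero in either bracketing. Note that
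$$\text{the coefficient of }z\text{ in any multiple of }g\text{ lies in }rC+sC.\tag{4.1}$$

Let $B$ be the commutative $R$-algebra with generators $g_n,e_n,f_n,z_n$ for $n\ge1$, where the $n$-th quadruple is subject to the ten relations above with
$$r=a_n^2,\qquad s=a_ng_{n+1}.$$

For $m\ge1$, start with the polynomial ring $B_{m,m}=R[g_{m+1}]$ and define
$$B_{j-1,m}=B_{j,m}\{a_j^2,\ a_jg_{j+1}\}\qquad(j=m,\dots,1),$$
naming the new generators $g_j,e_j,f_j,z_j$. As $m$ grows, the presentations of the algebras $B_{0,m}$ exhaust the presentation of $B$. Hence $B=\varinjlim_mB_{0,m}$. Each $B_{0,m}$ is a free $R$-module, so **$B$ is flat over $R$**.

Put $c_n=a_nz_n$. The relations give
$$a_nc_n=e_ng_n,\qquad c_ng_{n+1}=f_ng_n.\tag{4.2}$$

**Lemma 4.1.** *For every $n\geq 1$, we have $c_1\cdots c_n\notin g_1B$.*

*Proof.* Otherwise $c_1\cdots c_n\in g_1B_{0,m}$ for some $m\ge n$. Multiplying by $c_{n+1}\cdots c_m$ gives the case $j=0$ of the assertion
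$$p_m\,z_{j+1}\cdots z_m\in H_jB_{j,m}+p_jg_{j+1}B_{j,m}.\tag{4.3}$$

Suppose (4.3) holds for $j-1$, where $1\le j\le m$. Take the coefficient of $z_j$ with respect to the basis $1,g_j,e_j,f_j,z_j$ of $B_{j-1,m}$ over $B_{j,m}$. By (4.1),
$$p_m\,z_{j+1}\cdots z_m\in H_{j-1}B_{j,m}+p_{j-1}a_j^2B_{j,m}+p_{j-1}a_jg_{j+1}B_{j,m}.$$
This is (4.3) for $j$.

For $j=m$ we obtain $p_m\in H_mR[g_{m+1}]+p_mg_{m+1}R[g_{m+1}]$. Setting $g_{m+1}=0$ gives $p_m\in H_m$, a contradiction. ∎

### The module

Let $A=B[x]$, a commutative flat $R$-algebra. Put
$$\rho_n=(x,-g_n)\in A^2,\qquad M_n=A^2/A\rho_n.$$
Define $\theta_n:A^2\to A^2$ by $\theta_n(v,w)=(c_nv,f_nw)$. By (4.2),
$$\theta_n(\rho_n)=c_n\rho_{n+1}.\tag{4.4}$$
So $\theta_n$ induces a map $M_n\to M_{n+1}$. Let $M=\varinjlim M_n$.

**$M$ is flat over $R$.** Division of the first coordinate by $x$ gives $A^2=A\rho_n\oplus(B\times A)$ as $B$-modules. Hence each $M_n$ is free over $B$. So $M$ is flat over $B$, and therefore over $R$.

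**$M$ has flat fibres.** Fix $\mathfrak p$ and $n$. There is $h\in B(\mathfrak p)$ with $c_n=hg_n$ in $B(\mathfrak p)$. If $a_n\in\mathfrak p$, take $h=0$. Otherwise take $h=e_n/a_n$ and use (4.2). By (4.4), the endomorphism
$$(v,w)\longmapsto\theta_n(v,w)+hw\,\rho_{n+1}$$
of $A(\mathfrak p)^2$ sends $\rho_n$ to $(c_n-hg_n)\rho_{n+1}=0$. It agrees with $\theta_n$ modulo $\rho_{n+1}$. Thus $M_n(\mathfrak p)\to M_{n+1}(\mathfrak p)$ factors through the free module $A(\mathfrak p)^2$. This holds for all $n$, so $M(\mathfrak p)$ is a direct limit of free modules and is flat.

**$M$ is not flat over $A$.** Let $N=A/(x,g_1)=B/g_1B$. Since $x$ is a nonzerodivisor, the sequence $0\to A\xrightarrow{\rho_n}A^2\to M_n\to0$ is exact. Hence
$$\operatorname{Tor}_1^A(N,M_n)=\{y\in N:g_ny=0\}.$$
By (4.4), the transition maps are the multiplications by $c_n$. By Lemma 4.1, the element $1\in N=\operatorname{Tor}_1^A(N,M_1)$ has nonzero image at every stage. Therefore $\operatorname{Tor}_1^A(N,M)\ne0$.

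So Criterion I fails, and Theorem A is proved. ∎

**Remark 4.2.** Let $A\ltimes M$ be the trivial square-zero extension. Then $A\to A\ltimes M$ is a map of flat commutative $R$-algebras that is faithfully flat on every fibre but is not flat. So (Seq) is also necessary for the version of Criterion I concerning morphisms of flat $R$-schemes.

## 5. Proof of Theorem B

We use an auxiliary condition.

**(Att′)** For every nonzero $R$-module $E$ there is a prime $\mathfrak p\supseteq\operatorname{ann}E$ with $E\ne\mathfrak pE$.

**Lemma 5.1.** (Att) *implies* (Att′), *and* (Att′) *implies* (Nil). *Under* (ACC), (Att′) *implies* (Att).

*Proof.* If a quotient of $E$ has prime annihilator $\mathfrak p$, then $\mathfrak p\supseteq\operatorname{ann}E$ and $E\ne\mathfrak pE$.

Suppose (Nil) fails for $I$ and $(b_n)$. Then
$$E=\varinjlim\big(R/I\xrightarrow{b_1}R/I\xrightarrow{b_2}\cdots\big)$$
is nonzero, is killed by $I$, and satisfies $E=\sqrt I\,E$. So (Att′) fails.

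Finally, assume (ACC) and (Att′), and let $E\ne0$. Choose a prime $\mathfrak p$ maximal subject to $E\ne\mathfrak pE$. Applying (Att′) to $E/\mathfrak pE$ gives a prime $\mathfrak q\supseteq\operatorname{ann}(E/\mathfrak pE)\supseteq\mathfrak p$ with $E\ne\mathfrak qE$. Hence $\mathfrak q=\mathfrak p=\operatorname{ann}(E/\mathfrak pE)$. ∎

The implication (3)⇒(1) of Theorem B is immediate.

**Proof of (1)⇒(2).** If $A$ is $R$-flat, then $A\langle\mathfrak p\rangle=A/\mathfrak pA$. By (3.1) with $X=R/\mathfrak p$, Criterion II therefore implies Criterion I. Theorem A gives (ACC). By Lemma 5.1 it remains to prove (Att′).

Let $E\ne0$ and $I=\operatorname{ann}E$, and suppose $E=\mathfrak pE$ for all primes $\mathfrak p\supseteq I$. Put $A=(R/I)\ltimes E$ and $M=A/E$. For every ideal $J$ of $A$,
$$\operatorname{Tor}_1^A(A/J,M)=(J\cap E)/JE.$$
For $J=E$ this is $E\neq 0$, so $M$ is not flat. For $J=\mathfrak pA$ it is $\mathfrak pE/\mathfrak pE=0$.

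If $\mathfrak p\not\supseteq I$, then $A(\mathfrak p)=A\langle\mathfrak p\rangle=0$. If $\mathfrak p\supseteq I$, then $A\langle\mathfrak p\rangle=A/\mathfrak pA=R/\mathfrak p$ and $A(\mathfrak p)$ is a field. So all hypotheses of Criterion II hold, a contradiction. ∎

**Proof of (2)⇒(3).** Let $A$ and $M$ satisfy the hypotheses in (3), and suppose that $T=\operatorname{Tor}_1^A(-,M)$ is nonzero. Call $I$ bad if $T(N)\ne0$ for some $N$ killed by $I$. By Lemmas 5.1 and 2.1 and (F), the radical of a bad ideal is bad. Lemma 2.3 gives a bad ideal $I$ such that no $\partial_aI$ is bad. By (F), $T$ vanishes on $I$-negligible modules.

Let $\tau N$ denote the largest $I$-negligible submodule of $N$. This construction is functorial, and $\tau(N/\tau N)=0$. Functoriality makes $\tau(A/IA)$ a two-sided ideal. Put
$$\bar A=(A/IA)/\tau(A/IA).$$
Again by functoriality, every right $A/IA$-module $N$ with $\tau N=0$ is an $\bar A$-module. So every module killed by $I$ is an extension of an $\bar A$-module by an $I$-negligible one. We obtain a contradiction by showing that $T$ vanishes on all right $\bar A$-modules.

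*Step 1: $\bar A\otimes_AM$ is flat over $\bar A$.* Let $U$ be a right ideal of $\bar A$, and let $U'$ be the image of $U\otimes_R\Omega\to\bar A\otimes_R\Omega$. Since $\tau\bar A=0$, Lemma 3.1(b) shows that $\bar A\to\bar A\otimes_R\Omega$ is injective. So $U\to U'$ is injective. Its cokernel is a quotient of the cokernel of $U\to U\otimes_R\Omega$, hence is $I$-negligible and is killed by $T$. Therefore the first map in
$$U\otimes_AM\longrightarrow U'\otimes_AM\longrightarrow(\bar A\otimes_R\Omega)\otimes_AM$$
is injective.

The second map is $\Omega$-linear. By Lemma 3.1(a), its localization at a prime $\mathfrak P$ over $\mathfrak p$ is obtained by applying $-\otimes_{A(\mathfrak p)}M(\mathfrak p)$ to the inclusion $U'_{\mathfrak P}\subseteq\bar A(\mathfrak p)$. Since $M$ has flat fibres, the second map is also injective.

The composite factors through $\bar A\otimes_AM$. So $U\otimes_AM\to\bar A\otimes_AM$ is injective for every $U$, which proves Step 1.

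*Step 2: $T(\bar A/\mathfrak p\bar A)=0$ for every prime $\mathfrak p\supseteq I$.* If $\mathfrak p$ contains some $\partial_aI$, then $\bar A/\mathfrak p\bar A$ is $I$-negligible and we are done.

Suppose it does not. Every nonzero element of $A\langle\mathfrak p\rangle$ has annihilator $\mathfrak p$ in $R$, so $\tau(A\langle\mathfrak p\rangle)=0$. Hence $A/\mathfrak pA\to A\langle\mathfrak p\rangle$ factors through a surjection $\bar A/\mathfrak p\bar A\to A\langle\mathfrak p\rangle$. Each element of the kernel of this surjection is killed by $\mathfrak p+aR$ for some $a\notin\mathfrak p$. For such $a$ we have $(I:a)\subseteq\mathfrak p$, so $\partial_aI\subseteq\mathfrak p+aR$. Thus the kernel is $I$-negligible. Since $T(A\langle\mathfrak p\rangle)=0$ by hypothesis, Step 2 follows.

*Step 3.* By Step 1, $-\otimes_AM$ is exact on $\bar A$-modules, so $T$ is right exact on them. It is also $R$-linear and commutes with direct sums. Put $E=T(\bar A)$, an $R$-module killed by $I$. Applying $T$ to the presentation $\bigoplus_{a\in\mathfrak p}\bar A\to\bar A\to\bar A/\mathfrak p\bar A\to0$ gives
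$$E/\mathfrak pE=T(\bar A/\mathfrak p\bar A)=0\qquad\text{for all }\mathfrak p\supseteq I.$$
By (Att′), $E=0$. So $T$ vanishes on free $\bar A$-modules and, by right exactness, on all $\bar A$-modules. ∎

## 6. Examples, sharpness and group schemes

Noetherian rings satisfy (ACC) and (Nil). Absolutely flat rings satisfy (Seq) with $n=1$. The polynomial ring $k[x_1,x_2,\dots]$ over a field violates (Seq), as the sequence $a_n=x_n$ shows.

**Proposition 6.1.** (a) *Let $R\to R'$ be any map of commutative rings. If $R$ and all fibres $R'(\mathfrak p)$ satisfy* (Seq), *then so does $R'$.*

(b) *If $R$ satisfies* (Seq) *and every ideal has only finitely many minimal primes, then Criterion II holds over $R$. In particular, Theorem B(3) holds for noetherian rings.*

*Proof.* (a) Call an ideal $I\subseteq R$ bad if some $R'$-module killed by $I$ contains a string over $R'$. By Lemmas 2.1 and 2.4(b), radicals of bad ideals are bad. If $R'$ violates (Seq), Lemma 2.3 gives a bad $I$ such that no $\partial_aI$ is bad. By Lemma 2.4(b), no $I$-negligible $R'$-module contains a string.

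Take a string $(x_n)$ in an $R'$-module $N$ killed by $I$. No $x_n$ lies in the kernel of $N\to N\otimes_R\Omega$, since that kernel is $I$-negligible and would contain a tail of the string. The annihilators of the $x_n\otimes1$ in $\Omega$ thus form an ascending chain of proper ideals. Choose a prime $\mathfrak P$ containing all of them, lying over $\mathfrak p$. Then the $R'(\mathfrak p)$-module $(N\otimes_R\Omega)_{\mathfrak P}=N(\mathfrak p)$ contains a string, a contradiction.

(b) We verify (Att′). Let $I=\operatorname{ann}E$, and suppose $E=\mathfrak pE$ for each minimal prime $\mathfrak p$ of $I$. The product of these primes lies in $\sqrt I$, so $E=\sqrt I\,E$. Hence $-\otimes_RE$ vanishes on modules killed by $\sqrt I$. By Lemma 2.1 and (F), $E=(R/I)\otimes_RE=0$. Now apply Lemma 5.1 and Theorem B. ∎

For example, Criterion I holds over $\mathbb Z+x\mathbb Q[x]$, whose fibres over $\mathbb Z$ are $\mathbb Q[x]$ and the fields $\mathbb F_p$. It also holds over the ring of integer-valued polynomials. Its generic fibre is $\mathbb Q[x]$, and its fibre at $p$ satisfies $y^p=y$ identically, so is absolutely flat.

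**Example 6.2 (valuation rings).** *Over a valuation domain $V$, each criterion holds if and only if $V$ has no nonzero idempotent prime.*

Suppose there is no such prime. For a prime $\mathfrak p\ne0$, choose $a\in\mathfrak p\setminus\mathfrak p^2$. Then $\mathfrak p^2\subseteq aV$. So $\mathfrak p=\sqrt{aV}$ is not the union of a strictly ascending chain of primes, and every ideal with radical $\mathfrak p$ contains a power of $\mathfrak p$. Since proper radical ideals of $V$ are prime, (ACC) and (Nil) hold, and Proposition 6.1(b) applies.

Conversely, let $\mathfrak p=\mathfrak p^2\ne0$. The ideal $M=\mathfrak p\oplus xV[x]$ of $V[x]$ is torsion-free, hence $V$-flat. Its fibre at $\mathfrak q$ is $xk(\mathfrak q)[x]$ if $\mathfrak q\supseteq\mathfrak p$, and $k(\mathfrak q)[x]$ otherwise. But $M/xM\cong\mathfrak p\oplus V/\mathfrak p$ is not $V$-flat, so $M$ is not flat over $V[x]$.

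**Example 6.3 (the two criteria differ).** Let $Y=\{\pm1\}^{\mathbb N}$, with coordinates $y_1,y_2,\dots$. Let $C_n$ be the ring of functions $Y\to\mathbb Q$ depending only on $y_1,\dots,y_n$, and let $C=\bigcup_nC_n$. Put
$$R=\bigoplus_{n\ge0}C_nt^n\subseteq C[t].$$
This ring is reduced and integral over $\mathbb Q[t]$, so it has dimension one.

The ring $R/tR$ is local with square-zero maximal ideal, because $C_mC_n\subseteq C_{m+n-1}$ for $m,n\ge1$. Since $R[1/t]=C[t^{\pm1}]$, the other fibres over $\mathbb Q[t]$ are absolutely flat. By Proposition 6.1(a), *Criterion I holds over $R$.*

Now put
$$E=C[t^{\pm1}]\Big/\sum_{n\ge1}R\,y_{n+1}t^{-n}.$$
The degree-zero part of the denominator is $\sum_{n\geq 1} C_ny_{n+1}$. All its elements have mean zero on $Y$, so it does not contain $1$. Thus $E\ne0$.

The nonzerodivisor $t$ lies in no minimal prime of $R$. So the minimal primes are the kernels $\mathfrak p_y$ of the evaluation maps $R\to\mathbb Q[t]$ at points $y\in Y$. For each of them,
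$$E/\mathfrak p_yE=\mathbb Q[t^{\pm1}]\Big/\sum_{n\ge1}\mathbb Q[t]\,t^{-n}=0.$$
Hence $E=\mathfrak pE$ for every prime $\mathfrak p$. By Theorem B, *Criterion II fails over $R$.*

Finally, let $\mathfrak m=\bigoplus_{n\ge1}C_nt^n$. In the constructible topology, $\operatorname{Spec}R_{\mathfrak m}$ contains the Cantor set $\{\mathfrak p_y:y\in Y\}$, so it has no Cantor–Bendixson rank. By [BGS], this prevents the residue fields from generating the derived category of $R_{\mathfrak m}$. In particular $R_{\mathfrak m}$ has no Gabriel dimension. Nevertheless, Criterion I holds over $R_{\mathfrak m}$ by Proposition 6.1(a).

**Example 6.4 (the bound $\operatorname{ht}\mathfrak p+1$ is sharp).** Let $(R,\mathfrak m,k)$ be a regular local ring of dimension $d\ge1$. Put $E=H^d_{\mathfrak m}(R)$, $A=R\ltimes E$ and $M=A/E$. Then $M$ is not flat, since $\operatorname{Tor}_1^A(M,M)=E\neq 0$. Each $A(\mathfrak p)=k(\mathfrak p)$ is a field, so $M$ has flat fibres.

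For $\mathfrak p\ne\mathfrak m$ we have $M_{\mathfrak p}=A_{\mathfrak p}$, so $\operatorname{Tor}_i^A(A(\mathfrak p),M)=0$ for all $i\ge1$.

The Čech complex on a system of parameters gives an exact sequence
$$0\to R\to \check C^1\to\dots\to \check C^d\to E\to0,$$
which we view as a sequence of $A$-modules through $A\to R$. Each $\check C^j$ is a direct sum of modules on which some element of $\mathfrak m$ acts invertibly, so $\operatorname{Tor}_*^A(k,\check C^j)=0$. Dimension shifting gives $\operatorname{Tor}_j^A(k,E)=0$ for $j<d$. From $0\to E\to A\to M\to0$ we get $\operatorname{Tor}_i^A(k,M)=0$ for $1\le i\le d$.

Thus $\operatorname{ht}\mathfrak p+1$ cannot be replaced by $\operatorname{ht}\mathfrak p$ in Theorem A(4).

We finish with the application that motivated [HNS].

**Corollary 6.5.** *Let $R$ satisfy* (Seq), *and let $f:G'\to G$ be a homomorphism of flat affine group schemes over $R$. The following are equivalent.*

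1. *$f$ is faithfully flat.*
2. *$R[G]\to R[G']$ is a pure monomorphism of $R$-modules.*
3. *Restriction from the category of all representations of $G$ to that of $G'$ is fully faithful, and every $G'$-subrepresentation of a representation of $G$ is $G$-stable.*
4. *Every fibre of $f$ over $\operatorname{Spec}R$ is faithfully flat.*

*Proof.* (1)⇒(2): faithfully flat ring maps are pure.

(2)⇒(3): for every $R$-module $W$, the map $W\otimes R[G]\to W\otimes R[G']$ is injective. So a linear map between $G$-representations that respects the $G'$-coactions also respects the $G$-coactions. If $W$ is a $G$-representation and $U\subseteq W$ is $G'$-stable, the map $U\to(W/U)\otimes R[G]$ becomes zero in $(W/U)\otimes R[G']$. It is therefore zero, and $U$ is $G$-stable.

(3)⇒(4): the representations of $G_{k(\mathfrak p)}$ are the representations of $G$ on $k(\mathfrak p)$-vector spaces, so (3) passes to each fibre. Over a field, this condition on finite-dimensional representations is equivalent to faithful flatness [DM, Proposition 2.21(a)].

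(4)⇒(1): $f$ is flat by Theorem A, and it is surjective because its fibres are. ∎

For noetherian $R$, the equivalence of (1), (2) and (4) is [HNS, Theorem 7.1], and finitely generated representations suffice in (3) by [HNS, Theorem 1.3]. We do not claim that they suffice in general, nor that (Seq) is necessary for this corollary.
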